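# Linear-cost synthesis of large cat and Fock states with one round of feed-forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passive linear optics can merge small non-Gaussian states into a large one, but existing schemes pay with a vanishing success probability or a superlinear number of inputs. We show that both costs disappear if the output mode is chosen after one parallel round of photon counting. From $N$ odd cat states of any nonzero amplitude, we obtain an exact cat state of squared amplitude proportional to $N$, with exponentially small failure probability. From $N$ single photons, we obtain an exact Fock state of at least $N/40$ photons, with probability tending to one. A homodyne measurement converts it into a cat state, again of linear size. Linear growth is optimal by energy conservation. One round of feed-forward is also optimal: we prove that without it the success probability decays exponentially with the output size.

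## Introduction

Large Schrödinger cat states and Fock states are basic resources for bosonic error correction and quantum metrology, whereas optical sources mostly deliver single photons, small cats and squeezed vacuum. Breeding protocols merge such states pairwise, each step being probabilistic [1–3]. Melalkia *et al.* [4] replaced the cascade by one multiplexed stage with a single homodyne herald. Their output is mixed for more than two inputs, and its fidelity falls as inputs are added. With $N=2,3,4,5$ single photons, they report cat fidelities of $0.99$, $0.90$, $0.66$ and $0.49$.

Additional resources improve the scaling. With memories and repeated feed-forward, Motes *et al.* [5] build an $n$-photon state from polynomially many single photons. Their cost is $n^{4.42}$ for the polynomial scheme they analyze, and roughly cubic for the best simulated strategy. This is the best scaling we know to have been reported for the task. Near-deterministic proposals for large states assume large Fock states at the input [6], inline squeezers [7], a coupled qubit [8] or a Kerr nonlinearity [9].

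Here we reach linear cost and near-unit success probability using passive optics, photon counting and one round of feed-forward. The synthesized states are pure for every $N$.

Several ingredients have precedents. Photodetection establishes a relative phase between independent fields [10], and Cable and Dowling used this to condense two large Fock states into one mode [11]. Entangling cat states by interfering tapped light is known from quantum repeaters [12], and percolation is known from cluster-state generation [13]. Our mode estimator is the spectral method of phase retrieval [14]. What is new is the proof that one parallel measurement suffices to collect a finite fraction of the light from arbitrarily many microscopic inputs.

Section I bounds all synthesizers without feed-forward and introduces our protocol. Section II treats cat inputs. Section III treats single photons and squeezed vacuum.

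## I. Synthesizer with a measured output mode

### A. Framework: fixed synthesizers

For $\alpha>0$, the even and odd cat states are $|C_\pm(\alpha)\rangle\propto|\alpha\rangle\pm|-\alpha\rangle$. All components are ideal unless stated otherwise.

In a *fixed synthesizer*, $N$ inputs and any number of vacuum modes cross a passive network. The network and its output mode are chosen in advance. An arbitrary measurement on the other modes decides whether the run is accepted. This class contains the protocol of Ref. [4] and all breeding cascades without switching.

**Result 1.** *Let the inputs be single photons, with $\nu=1$, or cats of amplitude $\alpha$, with $\nu=\alpha^2\coth\alpha^2$. Suppose that the accepted states have average weight $w$ on photon numbers $\ge n$. For every $N$, the success probability obeys*

$$P\le \frac2w\Big(1+\frac{3}{8\nu}\Big)^{-n}.\tag{1}$$

*Proof.* Up to vacuum terms, the output annihilation operator is $\hat b=\sum_ju_j\hat a_j$, with $\sum_j|u_j|^2\le1$. Each input belongs to an orthonormal pair, $\{|1\rangle,|0\rangle\}$ or $\{|C_+\rangle,|C_-\rangle\}$. The operator $\hat a_j$ maps each member to the other with a coefficient in $[0,\sqrt\nu]$.

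Expand $\hat b^k|\psi_{\rm in}\rangle$. Each term is a multiple of a basis vector labelled by the indices $j$ that occur an odd number of times. Bounding the coefficients in modulus gives

$$\langle \hat b^{\dagger k}\hat b^k\rangle\le\nu^k\,\mathbb E\Big(\sum_j|u_j|s_j\Big)^{2k}\le\nu^k(2k-1)!!,$$

where the $s_j$ are independent uniform signs. The second inequality holds because their moments are at most those of standard Gaussians. Hence

$$\big\langle(1+z)^{\hat b^\dagger\hat b}\big\rangle=\sum_k\frac{z^k}{k!}\langle \hat b^{\dagger k}\hat b^k\rangle\le(1-2\nu z)^{-1/2}.$$

Take $z=3/(8\nu)$. By Markov's inequality, the unconditional output has weight at most $2(1+z)^{-n}$ on photon numbers $\ge n$. Measuring the other modes does not change this state, so the same weight is at least $Pw$. ∎

A cat of large amplitude $\gamma$, with any displacement and superposition phase, has weight at least $1/2-o(1)$ on photon numbers $\ge\gamma^2/2$. A state of fidelity $0.9$ with it lies within trace distance $\sqrt{0.1}$, and so has $w\ge0.1$. Fixed synthesizers therefore produce such states only with probability $e^{-\Omega(\gamma^2)}$.

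### B. One-round protocol

Equation (1) relies on the output mode being chosen beforehand. Our protocol lets a measurement choose it:

1. A fraction of each input is tapped into a fixed interferometer followed by photon counters.
2. A mode $u$, which is a superposition of the input modes, is computed from the counts.
3. This mode is extracted from the untapped light.

Only step 3 is adaptive. It is a programmable passive transformation, which for spectral modes could be a quantum pulse gate [15]. Any later detection serves only to label or accept the output.

## II. Exact generation of large cat states

### A. Breeding by percolation

Take $N\ge2$ identical cats $|C_\pm(\alpha)\rangle$. From each, tap a beam of squared amplitude $\tau<\alpha^2$, leaving the amplitude $\beta=\sqrt{\alpha^2-\tau}$. Split each tapped beam into $N-1$ equal parts. For every pair $i<j$, mix one part from $i$ and one from $j$ on a balanced beamsplitter, and count photons at both ports.

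Join $i$ and $j$ by an edge if at least one photon is detected there. We call the connected components of this graph *clusters*. For $0\le x\le\alpha^2$, define

$$v(x)=\frac{\cosh(\alpha^2-x)}{\cosh\alpha^2}\ \ \text{(even inputs)},\qquad v(x)=\frac{\sinh(\alpha^2-x)}{\sinh\alpha^2}\ \ \text{(odd inputs)}.$$

**Result 2.** *For every detection record, each cluster $C$ holds an exact cat of amplitude $\beta\sqrt{|C|}$, with known parity and in a known mode. For $0<\epsilon\le1/3$, the largest amplitude $\gamma$ satisfies*

$$\Pr\big[\gamma^2<(1-\epsilon)N(\alpha^2-\tau)\big]\le Nq^N,\qquad q=v(\epsilon\tau)+v\big((1-\epsilon)\tau\big).\tag{2}$$

*Proof.* The input is proportional to $\sum_{s\in\{\pm1\}^N}\bigotimes_j s_j^{\,p}|s_j\alpha\rangle$, with $p=0$ for even cats and $p=1$ for odd cats. In the term $s$, the two ports of the pair $(i,j)$ carry coherent amplitudes $(s_i\pm s_j)\sqrt{\tau/(2N-2)}$.

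Exactly one port is lit, and its intensity does not depend on $s$. Detecting nothing therefore multiplies all terms by the same constant. Detecting $k\ge1$ photons at the port $\pm$ imposes $s_is_j=\pm1$, and multiplies the surviving terms by a constant times $s_i^k$.

Within a cluster, these constraints give $s_j=\zeta_js_C$, with known signs $\zeta_j$ and one free sign $s_C$. If $k_C$ photons were detected in $C$, the remaining state is proportional to

$$\bigotimes_C\Big[\bigotimes_{j\in C}|\zeta_j\beta\rangle+(-1)^{p|C|+k_C}\bigotimes_{j\in C}|-\zeta_j\beta\rangle\Big].\tag{3}$$

Each factor is a cat of amplitude $\beta\sqrt{|C|}$ in the mode $u_j=\zeta_j/\sqrt{|C|}$, $j\in C$. The other modes of the cluster are in vacuum. This proves the first claim.

For the second claim, consider a beam of squared amplitude $x$ split from one cat. It is found empty with probability

$$e^{-x}\,\frac{1\pm e^{-2(\alpha^2-x)}}{1\pm e^{-2\alpha^2}}=v(x).$$

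Fix a set of $k$ inputs. No edge leaves this set exactly when all the beamsplitters joining it to its complement have vacuum at both outputs, or equivalently at both inputs. This projector factorizes over the $N$ cats, so its probability is

$$p_k=v\Big(\tau\frac{N-k}{N-1}\Big)^{k}\,v\Big(\tau\frac{k}{N-1}\Big)^{N-k}.\tag{4}$$

Suppose that every cluster has fewer than $(1-\epsilon)N$ elements. Then some union of clusters has size $k\in[\epsilon N,(1-\epsilon)N]$. Indeed, either the largest cluster qualifies, or we add clusters until the size first reaches $\epsilon N$, where it is still below $2\epsilon N$.

Put $f=k/N$. Since $v$ is decreasing, the binomial theorem gives

$$\binom Nkp_k\le\big[v((1-f)\tau)+v(f\tau)\big]^N\le q^N.$$

The last step holds because the bracket is convex in $f$ and symmetric about $1/2$. Summing over $k$ proves Eq. (2). ∎

#### Range of input amplitudes

For odd cats, as $\tau\to\alpha^2$,

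$$q\to\frac{\sinh((1-\epsilon)\alpha^2)+\sinh(\epsilon\alpha^2)}{\sinh\alpha^2}<1,$$

by strict superadditivity of $\sinh$. Thus **for every $\alpha>0$**, some $\tau<\alpha^2$ gives linear growth with exponentially small failure probability. For even cats and $\epsilon=1/3$, the corresponding limit is below $0.87$ whenever $\alpha^2\ge2$.

For large $\alpha$ of either parity, choose $\tau=\ln\alpha^2$ and $\epsilon=\alpha^{-2}$. Then $q=1-(1+o(1))\alpha^{-2}\ln\alpha^2<1$. Except with probability exponentially small in $N$,

$$\gamma^2\ge N\,(\alpha^2-\ln\alpha^2-1).\tag{5}$$

The fraction of the input energy delivered to the output therefore tends to one as $\alpha$ grows.

#### Number of detectors

For odd cats, $O(N)$ detectors suffice. Interfere only the pairs that are edges of a $d$-regular graph with second adjacency eigenvalue $\lambda_2$. Equation (3) is unchanged. A set of $k$ vertices has at least $(d-\lambda_2)k(N-k)/N$ outgoing edges [16].

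Since $\ln v$ is concave for odd cats, Jensen's inequality on each side of the cut gives Eq. (2), with $\tau$ replaced by $\tau(1-\lambda_2/d)$ in $q$. Expanders with $\lambda_2=O(\sqrt d)$ [16] then keep $q<1$ at a sufficiently large constant degree.

#### Comparison with single-herald breeding

Consider the largest cat example displayed in Fig. 4 of Ref. [4], namely $N=8$ even cats with $\alpha=3$. Choose $\tau=3$. By Eq. (4), the probability of obtaining more than one cluster is at most

$$(1+e^{-12})^8\sum_{k=1}^4\binom8k e^{-6k(8-k)/7}<0.022.$$

The output is thus a cat of amplitude $\sqrt{48}\simeq6.9$, with fidelity exactly one and probability above $97.8\%$. Conventional breeding targets the somewhat larger amplitude $\sqrt{72}$, but it does so by selecting the two aligned sign patterns, whose total weight is about $2^{-7}<0.8\%$.

### B. Supplying GKP breeding

The amplitude can be lowered to any prescribed value by diverting the excess to a photon counter during step 3. A count $k$ only multiplies the parity by $(-1)^k$. Parallel synthesizers can therefore deliver any number of exact cats of equal amplitude and known parity in the same round. Up to a common squeezing, these are the inputs of the postselection-free breeding of Gottesman–Kitaev–Preskill (GKP) states in Ref. [17]. We claim no improvement of that later stage.

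## III. Synthesis from single photons and squeezed vacuum

### A. Concentrating photons into one mode

Consider any state, pure or mixed, of exactly $M$ photons in $K$ modes.

Tap each mode with intensity reflectivity $\eta$. Send the tapped light to $D$ photon counters through an isometry $V:\mathbb C^K\to\mathbb C^D$, drawn from the Haar measure before the run. Let $m$ be the total count, $S$ the set of counters that fired, and $\Pi_S$ the coordinate projector onto $S$. Choose

$$u=\text{top unit eigenvector of }A=V^\dagger\Pi_SV,\tag{6}$$

uniformly within the top eigenspace if it is degenerate.

Extract the mode $u$, and count the total number $m'$ of photons in the other $K-1$ modes. This last detector need not resolve modes. By photon-number conservation, the output is exactly the Fock state $|n\rangle$ with $n=M-m-m'$.

**Result 3.** *Fix $\mu>1$ and $\epsilon>0$. Set $\delta=\sqrt{2\mu+2}-1$ and $\eta=\delta/\mu$. There is a constant $\kappa_0$ such that, if $K\to\infty$ with $M/K\to\mu$ and $D/K\to\kappa\in[\kappa_0,\infty)$, then for any input states*

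$$\Pr\Big[\,\Big|\frac nK-\big(\sqrt{\mu+1}-\sqrt2\big)^2\Big|\le\epsilon\Big]\to1.\tag{7}$$

*The probability includes the draw of $V$.*

We use two known facts about complex Gaussian matrices. All limits of random quantities are in probability.

**(a)** If $G$ is $D\times K$ with independent standard entries and $D/K\to\kappa>1$, the extreme singular values of $G/\sqrt D$ tend to $1\pm\kappa^{-1/2}$ [18].

**(b)** Let $X$ have $r$ independent centered Gaussian rows with $K\times K$ covariance $\mathrm{diag}(\Lambda,1,\dots,1)$. Suppose $K/r\to c\in(0,1)$ and $\Lambda>1+\sqrt c$. Then the two largest eigenvalues of $X^\dagger X/r$ tend to $\Lambda[1+c/(\Lambda-1)]$ and $(1+\sqrt c)^2$. The squared overlap of the top eigenvector with the first basis vector $e_1$ tends to [19]

$$\frac{1-c/(\Lambda-1)^2}{1+c/(\Lambda-1)}.$$

*Proof of Result 3.*

*Step 1: the input state is irrelevant.* For fixed $V$, the probability of the output $|n\rangle$ is $\mathrm{Tr}[\rho E_n(V)]$, for some positive operator $E_n(V)$ on the $M$-photon space $\mathrm{Sym}^M\mathbb C^K$. Let $\Gamma(U)$ be the action of $U\in\mathrm U(K)$ on that space.

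The uniform tap commutes with $U$, and replacing $V$ by $VU$ replaces $u$ by $U^\dagger u$. Hence

$$E_n(VU)=\Gamma(U)^\dagger E_n(V)\Gamma(U).$$

The Haar average of $E_n(V)$ therefore commutes with $\Gamma$. This representation is irreducible, so by Schur's lemma the average is a multiple of the identity. The distribution of $n$ is thus the same for all inputs, and we may compute it with all $M$ photons in the mode $e_1$.

For that input, each photon is tapped independently with probability $\eta$, and then reaches counter $j$ with probability $|V_{j1}|^2$. Thus $m/K\to\delta$, where $1<\delta<\mu$. Given $V$ and the counts,

$$n\sim\mathrm{Binomial}\big(M-m,\,|u_1|^2\big).\tag{8}$$

It remains to find $|u_1|^2$.

*Step 2: a Gaussian representation of $V$.* Take $G$ as in (a), with first column $g$, and put $T=(G^\dagger G/D)^{1/2}$. The polar factor $GT^{-1}/\sqrt D$ is Haar distributed and independent of $T$.

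Since $e_1^\dagger Te_1>0$, there is a plane rotation $U$ taking $e_1$ to $Te_1/\|Te_1\|$, and it satisfies $\|U-I\|\le2\|T-I\|$. Set

$$V=GL/\sqrt D,\qquad L=T^{-1}U.$$

This matrix is Haar distributed because $U$ depends only on $T$. Its first column is $g/\|g\|$. By (a), $\|L-I\|=O(\kappa^{-1/2})$ with probability tending to one.

The counts are generated from $g$ alone. Given $g$ and $S$, the other columns of $G$ are therefore still independent standard Gaussian vectors.

*Step 3: the counters that fire.* Given $g$ and $m$, counter $j$ fires with probability $1-(1-\pi_j)^m$, where $\pi_j=|g_j|^2/\|g\|^2$. These events are pairwise negatively correlated, since $1-\pi_i-\pi_j\le(1-\pi_i)(1-\pi_j)$.

Let $g_S$ be the restriction of $g$ to $S$. The conditional variances of $|S|$ and $\|g_S\|^2$ are then at most $D$ and $\sum_j|g_j|^4=O(D)$. The $|g_j|^2$ are independent exponential variables of mean one, and $m/\|g\|^2\to\lambda:=\delta/\kappa$. Chebyshev's inequality and the law of large numbers give

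$$\frac{|S|}{D}\to\int_0^\infty(1-e^{-\lambda x})e^{-x}dx=\frac{\lambda}{1+\lambda},$$

$$\frac{\|g_S\|^2}{D}\to\int_0^\infty x(1-e^{-\lambda x})e^{-x}dx=\frac{\lambda(2+\lambda)}{(1+\lambda)^2}.$$

Consequently,

$$\frac K{|S|}\to c=\frac{1+\lambda}{\delta},\qquad\frac{\|g_S\|^2}{|S|}\to\Lambda=\frac{2+\lambda}{1+\lambda}.\tag{9}$$

*Step 4: the selected mode.* Let $G_S$ consist of the rows of $G$ in $S$. Draw independently a Gaussian vector in $\mathbb C^{|S|}$ with variance $\Lambda$ per entry, and rescale the first column of $G_S$ to have the norm of this vector. This gives $X=G_SR$, where $R$ is diagonal and $\|R-I\|\to0$ by Eq. (9).

The law of the other columns is invariant under left multiplication by unitaries, so the direction of the first column does not affect the law of $X^\dagger X$. Given $S$, the matrix $W=X^\dagger X/|S|$ therefore has exactly the law in (b). Moreover,

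$$\frac D{|S|}A=(R^{-1}L)^\dagger\,W\,(R^{-1}L).$$

As $\kappa\to\infty$, we have $\Lambda\to2$ and $c\to1/\delta<1$. Hence (b) applies for all large $\kappa$, the limiting norm of $W$ stays bounded, and its limiting top spectral gap approaches $(1-\delta^{-1/2})^2>0$.

The matrices $DA/|S|$ and $W$ differ in norm by $O(\kappa^{-1/2})$. By the Davis–Kahan theorem, their top eigenvectors differ in angle by at most a constant times this norm divided by the gap. So, with probability tending to one,

$$|u_1|^2=\frac{\delta-1}{\delta+1}+O(\kappa^{-1/2}).$$

Equation (8) now gives

$$\frac nK=(\mu-\delta)\frac{\delta-1}{\delta+1}+O(\kappa^{-1/2}),$$

with constants depending only on $\mu$. For $\delta+1=\sqrt{2\mu+2}$, the leading term equals $(\sqrt{\mu+1}-\sqrt2)^2$. Taking $\kappa_0$ large proves Eq. (7). ∎

#### Single-photon inputs

Single photons have $\mu=1$, exactly where the yield in Eq. (7) vanishes. A fixed preliminary layer raises the density.

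Mix the $N$ photons in pairs on balanced beamsplitters, and count one port of each. By the Hong–Ou–Mandel effect, the other port is heralded in $|2\rangle$ or $|0\rangle$ with equal probabilities. The occupied modes thus have $M=2K$ and $K/N\to1/4$.

No switch is needed to remove the empty modes. All $N/2$ modes are tapped into one Haar isometry, whose restriction to the occupied modes is again Haar distributed. We use that restriction in Eq. (6), so the heralds and the tap counters are read in the same round.

Result 3 with $\mu=2$ gives a yield per input photon arbitrarily close to $(5-2\sqrt6)/4=0.02525\ldots$ Therefore, with $O(N)$ detectors and one round of feed-forward,

$$\Pr[\,n\ge N/40\,]\to1.\tag{10}$$

As in Ref. [5], success means a Fock state whose photon number is known and at least the target.

#### Squeezed-vacuum inputs

Take $N$ two-mode squeezed vacua with mean photon number $\bar n$ per arm, and count each idler mode. The occupied signal modes have $K/N\to\bar n/(1+\bar n)$ and $\mu=1+\bar n$. The same argument gives a yield per source arbitrarily close to

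$$\frac{\bar n}{1+\bar n}\big(\sqrt{\bar n+2}-\sqrt2\big)^2.\tag{11}$$

This is positive for every nonzero squeezing. It is about $0.23$ at $\bar n=2$, or roughly 10 dB. In contrast with Ref. [7], larger outputs need neither inline squeezers nor stronger input squeezing.

### B. Conversion into cat states

Send $|n\rangle$ through a beamsplitter of intensity transmittance $t$, and measure $\hat x=(\hat a+\hat a^\dagger)/\sqrt2$ on the reflected beam. This is the method of Ourjoumtsev *et al.* [20]. We need its performance over a window wide enough to have nonvanishing probability.

For the outcome $y$, define

$$z=\frac y{\sqrt{1-t}}=\sqrt{2n+1}\,\sin\theta,\qquad k=\sqrt{2n+1}\,\cos\theta,\qquad \xi=x-y\sqrt{\frac t{1-t}}.$$

For $\sigma>0$, the target wavefunction $\cos(k\sqrt t\,\xi+\phi)\,e^{-\sigma\xi^2/2}$ is a displaced cat with

$$\gamma^2=\frac t\sigma\Big(n+\frac12\Big)\cos^2\theta.\tag{12}$$

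It is unsqueezed for $\sigma=1$ and squeezed otherwise.

**Result 4.** *Fix $0<t<1$, $\sigma>0$ and $0<\theta_0<\pi/2$. As $n\to\infty$, the event $|\theta|\le\theta_0$ has probability tending to $2\theta_0/\pi$. Uniformly on this event, and for a known phase $\phi$, the fidelity with the target is*

$$\mathcal F=\frac{2\sqrt{\sigma(1-t)}}{\sqrt{(\sigma+1-t)^2+t^2\tan^2\theta}}+o(1).\tag{13}$$

*Proof.* In terms of the normalized Hermite functions $h_n$, the unnormalized output is

$$\psi_y=h_n(z+\sqrt t\,\xi)\,h_0(\sqrt{1-t}\,\xi).$$

The Plancherel–Rotach formula [21] states that, uniformly for $|\theta|$ bounded away from $\pi/2$,

$$h_n(z)=\sqrt{\frac2{\pi k}}\,\big[\cos\Phi(z)+O(1/n)\big],\qquad\Phi(z)=\int_0^z\!\sqrt{2n+1-s^2}\,ds-\frac{n\pi}2.$$

Here $\Phi'=k$, $\Phi''=-\tan\theta$ and $\Phi'''=O(n^{-1/2})$. We expand $\Phi$ to second order for $|\xi|\le\ln n$. The remaining region contributes $o(k^{-1/2})$ in norm, because $|h_n|\le1$ and $h_0$ is Gaussian. Up to an error $o(1)$ in $L^2$,

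$$\sqrt{\frac{\pi k}2}\,\psi_y=\pi^{-1/4}\cos\Big(\Phi(z)+k\sqrt t\,\xi-\frac{t\tan\theta}2\,\xi^2\Big)e^{-(1-t)\xi^2/2}.$$

Write each cosine as two exponentials. Overlaps between terms of opposite frequency vanish as $k\to\infty$. It follows that $\|\psi_y\|^2dy=(1+o(1))\,d\theta/\pi$, which gives the stated probability.

The two remaining overlaps with the target are proportional to $e^{i(\Phi-\phi)}(\sigma+1-t+it\tan\theta)^{-1/2}$ and its complex conjugate. Choosing $\phi$ to make them positive, and dividing by the norms, gives Eq. (13). ∎

We now combine Result 4 with Eq. (10).

**Squeezed cats.** These are the targets used for single-photon inputs in Ref. [4]. Take $t=\sigma=1/2$ and $\theta_0=\pi/12$. For large $N$,

$$\gamma^2\ge N/43,\qquad\mathcal F>0.99,\qquad P\to1/6.\tag{14}$$

**Unsqueezed cats.** For $\sigma=1$, the limiting fidelity is $[1+t^2/(4(1-t)\cos^2\theta)]^{-1/2}$. Given $\epsilon>0$, first take $\theta_0$ close to $\pi/2$, and then take $t$ small. For some $c_\epsilon>0$ and all large $N$,

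$$\gamma^2\ge c_\epsilon N,\qquad\mathcal F\ge1-\epsilon,\qquad P\ge1-\epsilon.\tag{15}$$

The amplitude, displacement and superposition phase vary between runs but are known. Result 1 allows fixed synthesizers the same freedom, and shows that they reach these unsqueezed targets only with probability $e^{-\Omega(N)}$.

## Conclusion

Choosing the output mode of a multiplexed synthesizer from one round of photon counts raises its success probability from exponentially small to nearly one. Small cats give exact large cats. Single photons, or squeezed vacua of any fixed strength, give exact large Fock states and high-fidelity cats. In each case the output size is proportional to the number of inputs.

These results assume lossless optics and ideal photon counting. In Sec. II, a uniform loss fraction $\ell$, detector inefficiency included, leaves the states $|\pm\sqrt\ell\,\alpha\rangle$ in the environment of each input. It thus multiplies the coherence of a cluster by $e^{-2\ell\alpha^2|C|}$, so large outputs require very low loss. Equation (2) holds at every $N$, whereas the size guarantees of Sec. III are asymptotic, and we have not evaluated the detector constant $\kappa_0$. The largest achievable yield per single photon remains open.
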